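\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tame}{\mathrm{Tame}}
\newcommand{\ch}{\mathbf 1}

\begin{document}

\title[Admissible compacta and tame minimal systems]
{Admissible compacta and the hierarchy of tame minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
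We determine the compact spaces which embed in the enveloping semigroup of a tame minimal metric cascade: they are exactly the admissible Rosenthal compacta. We then construct a tame Toeplitz subshift whose enveloping semigroup is not a continuous image of any first countable compact space. Thus the Glasner--Megrelishvili class $\Tame_{\mathbf 1}$ misses some tame minimal cascades, even after it is closed under subsystems and factors. Finally, we show that the $G_\delta$-points are comeager in the enveloping semigroup of every tame metric system, but need not be comeager in a minimal left ideal. The latter gives a separable Rosenthal compactum whose $G_\delta$-points are not comeager.
\end{abstract}

\subjclass[2020]{Primary 37B05; Secondary 37B10, 54H15, 54D30}
\keywords{almost automorphic system, enveloping semigroup, Rosenthal compactum, tame dynamical system, Toeplitz subshift}

\maketitle
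\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is concerned with the following problem.

\begin{problem}
How complicated can the enveloping semigroup $E(X,T)$ of a tame metric system be, as a topological space? Does it become simpler when the system is minimal and $T=\Z$?
\end{problem}

Guided by Todor\v{c}evi\'c's trichotomy \cite{T}, Glasner and Megrelishvili \cite{GM} call a metric system \emph{tame$_{\mathbf 1}$} if $E(X,T)$ is first countable, and \emph{tame$_{\mathbf 2}$} if it is hereditarily separable. They prove that
$$\Tame_{\mathbf 2}\subsetneq\Tame_{\mathbf 1}\subsetneq\Tame .$$
The first inclusion is strict already for minimal cascades, that is, for minimal $\Z$-systems. Their examples for the second use noncommutative groups: hyperbolic groups, linear groups and the homeomorphism group of the circle. So do the later examples of Codenotti \cite{C} on dendrites. Several of the examples in \cite{GM} are factors of tame$_{\mathbf 1}$ systems. It is asked there whether an abelian group can act in a tame but not tame$_{\mathbf 1}$ way (Question 6.8), and whether every point transitive tame system has a tame$_{\mathbf 1}$ extension (Question 8.13).

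We show that minimal cascades are as complicated as arbitrary tame systems. The relevant class of compacta comes from \cite{GM-aff}.

\begin{defin}
Let $Z$ be a compact metric space. A bounded sequence $(f_n)$ in $C(Z)$ is \emph{tame} if each of its subsequences has a pointwise convergent subsequence. A compact space is \emph{admissible} if it embeds in the pointwise closure of a tame sequence. We call it \emph{binary admissible} if the $f_n$ can be chosen $\{0,1\}$-valued.
\end{defin}

Admissible compacta are Rosenthal compacta. The converse fails, by an example of Pol \cite{P}.

\begin{mainthm}\label{A}
Let $T$ be a countable group with a homomorphism onto a dense subgroup of an infinite compact metrizable group $G$. For a compact space $K$ the following conditions are equivalent:
\begin{enumerate}
\item $K$ is admissible;
\item $K$ embeds in the enveloping semigroup of some tame metric system, with any acting group;
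\item there is a minimal tame metric almost one-to-one extension $(X,T)$ of $(G,T)$ such that $K$ embeds in the set of idempotents of a minimal left ideal of $E(X,T)$.
\end{enumerate}
Moreover, $K$ embeds in the enveloping semigroup of a tame Toeplitz subshift of $\{0,1\}^{\Z}$ if and only if it is binary admissible.
\end{mainthm}

This applies to every countably infinite abelian or residually finite group. Among countable amenable groups the hypothesis on $T$ is necessary (Remark \ref{r:optimal}). Theorem \ref{A} settles the embedding version of \cite[Question 1.6]{GM}.

\begin{mainthm}\label{B}
There is a tame Toeplitz subshift $Y\subset\{0,1\}^{\Z}$ such that $E(Y,\Z)$ is not a continuous image of any first countable compact space. In particular $Y$ is not tame$_{\mathbf 1}$, nor is it a factor of a subsystem of a tame$_{\mathbf 1}$ system.
\end{mainthm}

So Question 6.8 of \cite{GM} has a positive answer and Question 8.13 a negative one.

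Our last result concerns the set of points at which first countability holds. Bourgain \cite{B} proved that this set is dense in every Rosenthal compactum. Whether it is always comeager is recorded as open by Debs \cite{D} (see \cite[Section 1]{GM}). The same is asked for enveloping semigroups in \cite[Question 1.5]{GM}. The two questions have opposite answers.

\begin{mainthm}\label{C}
\leavevmode
\begin{enumerate}
\item For every tame metric system $(X,T)$, with any acting group, $E(X,T)$ has a dense $G_\delta$ subset which is a Polish space and consists of $G_\delta$-points of $E(X,T)$.
\item There is a tame minimal metric cascade whose enveloping semigroup has a minimal left ideal $M$ in which the $G_\delta$-points are not comeager. The space $M$ is a separable Rosenthal compactum.
\end{enumerate}
\end{mainthm}

The construction closest to ours is that of Fuhrmann, Kellendonk and Yassawi \cite[Theorem 1.3]{FKY}, who found a tame Toeplitz subshift with a Cantor set of discontinuity points. Like them, we use a semi-cocycle extension \cite{DD} which is singular along a thin Cantor set. What we add is that an arbitrary tame sequence of functions can be encoded near this set without destroying tameness.

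\subsection*{Preliminaries}
Compact spaces are Hausdorff. A \emph{metric system} $(X,T)$ is an action of a group $T$ by homeomorphisms of a compact metrizable space $X$. Its \emph{enveloping semigroup} $E=E(X,T)$ is the closure of these homeomorphisms in $X^X$. The maps $q\mapsto qp$ for $p\in E$, and $q\mapsto tq$ for $t\in T$, are continuous. The minimal left ideals of $E$ are its minimal subsystems, and each contains an idempotent. Passing to a factor or to a subsystem induces a continuous surjection of enveloping semigroups.

A \emph{Rosenthal compactum} is a space homeomorphic to a pointwise compact set of Baire class $1$ functions on a Polish space. A point of a compact space is a $G_\delta$-point if and only if it has a countable local base. We use the following known results.

\begin{enumerate}
\item[(F1)] The pointwise closure of a tame sequence is a Rosenthal compactum \cite{R,BFT}.
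\item[(F2)] A metric system is tame if and only if every sequence in $T$ has a subsequence converging pointwise on $X$, if and only if $E$ is a Rosenthal compactum \cite{R,GM-hns}.
\item[(F3)] In a Rosenthal compactum every point in the closure of a set is the limit of a sequence from that set \cite{BFT}, and the $G_\delta$-points are dense \cite{B}.
\item[(F4)] (Mycielski; see \cite[19.1]{Ke}.) If $C_0$ is a Cantor set and $R\subset C_0\times C_0$ is meager, there is a Cantor set $C\subset C_0$ such that $(c,c')\notin R$ for all distinct $c,c'\in C$.
\end{enumerate}

A \emph{Toeplitz subshift} is the orbit closure of a sequence in which every position lies on an arithmetic progression where the sequence is constant. For a finite binary word $w$ we write $w\prec\sigma$ if $w$ is an initial segment of $\sigma\in 2^{\N}$, and we put $[w]=\{\sigma: w\prec\sigma\}$. The initial segment of $\sigma$ of length $m$ is $\sigma|m$.

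\section{Which compacta embed in an enveloping semigroup?}\label{s:real}

In this section we prove Theorem \ref{A}. The implication (3)$\Rightarrow$(2) is trivial.

The implication (2)$\Rightarrow$(1) is known \cite{GM-aff}, and we recall the reason. Let $(\varphi_m)$ be dense in $C(X,[0,1])$ and let $Z=X\times(\N\cup\{\infty\})$. Send $p\in E(X,T)$ to the function on $Z$ equal to $2^{-m}\varphi_m(px)$ at $(x,m)$ and to $0$ at $(x,\infty)$. This embeds $E(X,T)$ in $\R^Z$. A countable uniformly dense subset of $T$ is dense in $E(X,T)$, and by (F2) it is sent to a tame sequence in $C(Z)$.

For (1)$\Rightarrow$(3) we replace $T$ by its image and assume $T\subset G$. Fix a compatible two-sided invariant metric $d$ on $G$ and put $|h|=d(h,e)$. Then $d(hy,y)=|h|=|shs^{-1}|$ for all $h,y,s\in G$. As $G$ has no isolated points, we can choose $b_1,b_2,\ldots\in T\setminus\{e\}$ such that the numbers $\delta_j=|b_j|$ satisfy
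$$\delta_{j+1}\le\delta_j/16,\qquad \delta_{j+1}/\delta_j\to0 .$$

\subsection{A thin Cantor set}
We first find a Cantor set in which each scale of distances occurs in only one small region.

\begin{lem}\label{l:cantor}
There are a Cantor set $C\subset G$ and sets $D_j\subset G$, with $\diam D_j\to0$ and $D_j=\emptyset$ for odd $j$, such that:
\begin{enumerate}
\item[(a)] every orbit $Ty$ meets $C$ in at most one point;
\item[(b)] for distinct $c,c'\in C$ there is $j$ with $c,c'\in D_j$ and $\delta_j/2\le d(c,c')\le2\delta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
List all finite binary words as $w_1,w_2,\ldots$ in order of nondecreasing length. For $\sigma\in2^{\N}$ let $\gamma(\sigma)$ be the product, from left to right in order of increasing $k$, of those $b_{2k}$ for which $w_k1\prec\sigma$. It converges because $\sum\delta_j<\infty$.

If $w_k1\prec\sigma$ and $w_k0\prec\tau$, then $\gamma(\sigma)=ab_{2k}u$ and $\gamma(\tau)=av$ for some $a,u,v\in G$ with $|u|,|v|\le\delta_{2k}/15$. Hence
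$$\delta_{2k}/2\le d(\gamma(\sigma),\gamma(\tau))\le2\delta_{2k}.$$
So $\gamma$ is a homeomorphism onto a Cantor set $C_0$. Put $D_{2k}=\gamma([w_k])$, and $D_j=\emptyset$ for odd $j$. Then $\diam D_{2k}\le2\delta_{2k}$, and (b) holds for $C_0$.

For each $t\in T$ the set $\{(c,c')\in C_0\times C_0:c'=tc\}$ is closed and nowhere dense. By (F4) some Cantor set $C\subset C_0$ satisfies (a).
\end{proof}

For $h\ne e$ close to $e$, let $j(h)\ge 2$ be the unique $j$ with
$$\sqrt{\delta_j\delta_{j+1}}<|h|\le\sqrt{\delta_{j-1}\delta_j},$$
and put $\varepsilon(h)=2\sqrt{\delta_{j+1}/\delta_j}\le1/2$ for this $j$. As $h\to e$ we have $j(h)\to\infty$ and $\varepsilon(h)\to0$. If $|h|=\delta_j$, then $j(h)=j$.

\begin{lem}\label{l:dist}
If $c\in C\setminus D_{j(h)}$, then $(1-\varepsilon(h))|h|\le d(hc,C)\le|h|$. In particular $hc\notin C$.
\end{lem}

\begin{proof}
The upper bound holds because $d(hc,c)=|h|$. Let $j=j(h)$ and $c'\in C$. By (b), either $d(c,c')\le2\delta_{j+1}$ or $d(c,c')\ge\delta_{j-1}/2$. In the first case
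$$d(hc,c')\ge|h|-2\delta_{j+1}\ge(1-\varepsilon(h))|h|.$$
In the second, $d(hc,c')\ge\delta_{j-1}/2-|h|\ge|h|$, since $|h|\le\delta_{j-1}/4$.
\end{proof}

\subsection{The semi-cocycle}
We may assume that $K$ is the whole pointwise closure of a tame sequence $(f_n)$ in $C(Z)$. After an affine rescaling and composition with a continuous surjection $C\to Z$, the $f_n$ map $C$ to $[0,1]$. Repeat each term infinitely often. By (F1) and (F3), every $f\in K$ is then the pointwise limit on $C$ of a subsequence of $(f_n)$.

Extend each $f_n$ to a continuous function $G\to[0,1]$. Choose odd integers $3\le j_1<j_2<\cdots$ such that, with $\rho_n=\delta_{j_n}$,
\begin{equation}\label{e:mod}
d(y,y')\le4\rho_n\quad\Longrightarrow\quad|f_n(y)-f_n(y')|\le1/n .
\end{equation}
Let $\psi\colon[0,\infty)\to[0,1]$ be continuous, with $\psi(1)=1$ and $\psi=0$ outside $(1/2,2)$. Define
$$F(y)=\sum_{n}\psi\Big(\frac{d(y,C)}{\rho_n}\Big)f_n(y),\qquad y\in G\setminus C.$$
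The intervals $(\rho_n/4,4\rho_n)$ are disjoint and accumulate only at $0$. Hence $F\colon G\setminus C\to[0,1]$ is continuous.

\begin{lem}\label{l:F}
\leavevmode
\begin{enumerate}
\item Every sequence $h_i\to e$ in $G\setminus\{e\}$ has a subsequence along which, for all $c\in C$ with at most one exception, $F(h_ic)$ is eventually defined and converges.
\item If $|h_n|=\rho_n$ for all $n$, then $h_nC\cap C=\emptyset$, and $F(h_nc)-f_n(c)\to0$ for every $c\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Pass to a subsequence along which the sets $D_{j(h_i)}$ are all empty or converge to a single point. Then every $c\in C$, with at most one exception, lies outside $D_{j(h_i)}$ for large $i$. Consider only such $c$ and $i$. By Lemma \ref{l:dist}, $F(h_ic)$ is defined, and its $n$-th summand vanishes unless $\rho_n/4<|h_i|<4\rho_n$.

If for infinitely many $i$ there is no such $n$, then $F(h_ic)=0$ along these $i$. Otherwise, for large $i$ there is exactly one such index $n_i$, and $n_i\to\infty$. By tameness we may assume that $f_{n_i}\to f$ pointwise on $C$. We may also assume that $|h_i|/\rho_{n_i}\to r$. Lemma \ref{l:dist} and \eqref{e:mod} give
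$$F(h_ic)=\psi\big(d(h_ic,C)/\rho_{n_i}\big)f_{n_i}(h_ic)\longrightarrow\psi(r)f(c).$$

(2) Here $j(h_n)=j_n$ is odd, so $D_{j(h_n)}=\emptyset$. For every $c\in C$, Lemma \ref{l:dist} gives $h_nc\notin C$ and $d(h_nc,C)/\rho_n\to1$. Now use \eqref{e:mod} and $\psi(1)=1$.
\end{proof}

\subsection{The system}
Let $T$ act on $G\times[0,1]^T$ by $t(y,\omega)=(ty,\omega')$, where $\omega'(s)=\omega(st)$. By (a) the set $C$ is nowhere dense, so $G_0=G\setminus TC$ is an invariant dense $G_\delta$ set. For $y\in G_0$ put $x_y=(y,(F(sy))_{s\in T})$. Then $tx_y=x_{ty}$. Let
$$X=\overline{\{x_y:y\in G_0\}},$$
and let $\pi\colon X\to G$ be the projection. By continuity of $F$,
\begin{equation}\label{e:coord}
(y,\omega)\in X,\ \ sy\notin C\quad\Longrightarrow\quad\omega(s)=F(sy).
\end{equation}
Thus $\pi^{-1}(y)=\{x_y\}$ for $y\in G_0$. A minimal subset of $X$ projects onto $G$, so it contains every $x_y$. Hence $X$ is minimal and $\pi$ is almost one-to-one. We write $\pi_*\colon E(X,T)\to G$ for the induced surjective homomorphism, so that $\pi(px)=\pi_*(p)\pi(x)$.

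\begin{prop}
The system $(X,T)$ is tame.
\end{prop}

\begin{proof}
We verify (F2). It suffices to consider a sequence of distinct elements $t_i\in T$ converging to some $g\in G$, with $t_i\ne g$. For $s\in T$ put $h_i^s=st_ig^{-1}s^{-1}$. By a diagonal argument, we may assume that the conclusion of Lemma \ref{l:F}(1) holds along the whole sequence $(h_i^s)_i$ for every $s$.

For each $c\in C$ the points $h_i^sc=st_i(g^{-1}s^{-1}c)$ are distinct and lie in one orbit. By (a), at most one of them is in $C$. So $F(h_i^sc)$ is eventually defined also at the exceptional point $c$. There is at most one exceptional point for each $s$. After a second diagonal argument, $F(h_i^sc)$ therefore converges for all $s\in T$ and all $c\in C$.

Let $x=(y,\omega)\in X$ and $s\in T$. The $s$-coordinate of $t_ix$ is $\omega(st_i)$. By (a) and \eqref{e:coord}, for large $i$ it equals $F(st_iy)=F(h_i^s\,sgy)$. This converges if $sgy\in C$ by the choice of the subsequence, and if $sgy\notin C$ by continuity of $F$. Also $t_iy\to gy$. Hence $t_ix$ converges.
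\end{proof}

For $f\in K$ define $p_f$ on $X$ by
$$p_f(y,\omega)=(y,\omega_{f,y}),\qquad
\omega_{f,y}(s)=\begin{cases}F(sy),&sy\notin C,\\ f(sy),&sy\in C.\end{cases}$$

\begin{prop}\label{p:embed}
The map $f\mapsto p_f$ embeds $K$ in the set of idempotents of any minimal left ideal $M$ of $E(X,T)$.
\end{prop}

\begin{proof}
Let $g_n=b_{j_n}\in T$, and suppose $f_{n_i}\to f$ pointwise on $C$. We claim that $g_{n_i}x\to p_fx$ for every $x=(y,\omega)\in X$. Clearly $g_ny\to y$. Fix $s\in T$ and put $h_n=sg_ns^{-1}$, so that $|h_n|=\rho_n$ and $sg_ny=h_nsy$. If $sy\notin C$, then $\omega(sg_n)\to F(sy)$ by \eqref{e:coord}. If $sy\in C$, then \eqref{e:coord} and Lemma \ref{l:F}(2) give
$$\omega(sg_{n_i})=F(h_{n_i}sy)\to f(sy).$$
This proves the claim, so $p_f\in E(X,T)$.

The map $f\mapsto p_f$ is continuous by its formula. It is injective, since the $e$-coordinate of $p_fx$ is $f(c)$ whenever $\pi(x)=c\in C$.

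The point $p_fx$ depends only on $\pi(x)$. So $p_fq=p_f$ whenever $\pi_*(q)=e$. Taking $q=p_f$ shows that $p_f$ is idempotent. Taking for $q$ an idempotent of $M$ shows that $p_f\in M$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
The two propositions give (1)$\Rightarrow$(3). It remains to treat subshifts.

Let the $f_n$ be $\{0,1\}$-valued. Take $T=\Z$, and let $G$ be the group of $2$-adic integers with its usual metric. We may choose $\{0,1\}$-valued extensions of the $f_n$ to $G$. The ratios $d(y,C)/\rho_n$ are powers of $2$, so $F$ is $\{0,1\}$-valued and locally constant.

Let $Y\subset\{0,1\}^{\Z}$ be the projection of $X$. As a factor of $X$ it is minimal and tame. It contains the sequence $(F(s+y))_{s\in\Z}$ for $y\in G_0$, which is Toeplitz because $F$ is locally constant. If $(c,\omega)\in X$ with $c\in C$, the image of $p_f$ in $E(Y,\Z)$ sends $\omega$ to a sequence with $0$-th coordinate $f(c)$. So these images are distinct for distinct $f$, and $K$ embeds in $E(Y,\Z)$.

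Conversely, let $Y\subset\{0,1\}^{\Z}$ be a tame subshift. Each $p\in E(Y,\Z)$ commutes with the shift, so it is determined by the function $\omega\mapsto(p\omega)(0)$. This embeds $E(Y,\Z)$ in the closure of the tame family of coordinate functions.
\end{proof}

\begin{remark}\label{r:optimal}
By Glasner's structure theorem \cite[Corollary 5.4]{G}, a minimal tame metric system with an invariant probability measure is an almost one-to-one extension of an equicontinuous system. If the former is infinite, so is the latter, and the enveloping semigroup of the latter is an infinite compact metrizable group. So for a countable amenable group $T$ there are just two possibilities. Either all minimal tame metric $T$-systems are finite, or their enveloping semigroups contain copies of all admissible compacta.
\end{remark}

\section{A tame Toeplitz subshift with no tame$_{\mathbf 1}$ extension}\label{s:cover}

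We now construct a binary admissible compactum to which Theorem \ref{A} will be applied. Let $Z=2^{\N}\times2^{\N}$. For $y\in2^{\N}$ and $m,k\ge1$, cut $y$ into consecutive blocks of length $m$ and let $\theta_{m,k}(y)$ be the $(k+1)$-st block. For a word $s$ of length $m\ge1$ and for $k\ge1$, define the clopen set
$$B_{s,k}=\{(y,z)\in Z:\ s\prec y,\ \ \theta_{m,k}(y)0^k1\prec z\}.$$
For fixed $s$ these sets are pairwise disjoint, since $k$ can be read off from $z$. Let $K_0\subset\{0,1\}^Z$ be the closure of the family of indicator functions $\ch_{B_{s,k}}$.

\begin{lem}
The space $K_0$ is binary admissible.
\end{lem}

\begin{proof}
We first show that two distinct points $(y,z)$ and $(y',z')$ lie together in only finitely many $B_{s,k}$. If $y\ne y'$, there are only finitely many possible words $s$, and at most one $k$ for each. If $y=y'$, then $s=y|m$, and $z,z'$ have a common initial segment of length $m+k+1$. Since $z\ne z'$, this bounds $m$ and $k$.

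Now take a sequence of sets $B_{s,k}$ with distinct indices. If every point lies in only finitely many of them, their indicators converge to $0$. Otherwise some subsequence has a common point, and its indicators converge to the indicator of that point. So the family is tame.
\end{proof}

\begin{thm}\label{t:nocover}
The space $K_0$ is not a continuous image of a first countable compact space.
\end{thm}

\begin{proof}
Suppose $\phi\colon L\to K_0$ is a continuous surjection, with $L$ compact and first countable. Choose $\ell_{s,k}\in L$ with $\phi(\ell_{s,k})=\ch_{B_{s,k}}$. As $L$ is sequentially compact, for each $s$ there is an infinite set $I_s$ such that $(\ell_{s,k})_{k\in I_s}$ converges to some $\ell_s\in L$. By disjointness, $\phi(\ell_s)=0$.

For fixed $m$ the blocks $\theta_{m,k}(y)$ are independent and uniformly distributed under the coin-tossing measure. By the Borel--Cantelli lemma, there is therefore $y\in2^{\N}$ with the following property:
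\begin{enumerate}
\item[$(*)$] for all $m\ge1$ and all words $s,w$ of length $m$, there are infinitely many $k\in I_s$ with $\theta_{m,k}(y)=w$.
\end{enumerate}

Let $\ell$ be a cluster point of the sequence $(\ell_{y|m})_m$. Then $\phi(\ell)=0$. Let $(U_i)$ be a countable base of open neighborhoods of $\ell$, and put
$$Q_i=\{z\in2^{\N}:\ (y,z)\notin B_{s,k}\text{ whenever }\ell_{s,k}\in U_i\}.$$
These sets are closed. They cover $2^{\N}$, because for each $z$ the continuous $\{0,1\}$-valued function $\ell'\mapsto\phi(\ell')(y,z)$ vanishes on some $U_i$. By Baire's theorem some $Q_i$ contains a cylinder $[v]$.

Choose $m$ greater than the length of $v$ such that $\ell_s\in U_i$, where $s=y|m$. Extend $v$ to a word $w$ of length $m$. By $(*)$ there is $k\in I_s$ with $\ell_{s,k}\in U_i$ and $\theta_{m,k}(y)=w$. Any $z\in[w0^k1]$ then lies in $[v]\subset Q_i$ and satisfies $(y,z)\in B_{s,k}$. This contradicts the definition of $Q_i$.
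\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} there is a tame binary Toeplitz subshift $Y$ with $K_0\subset E(Y,\Z)$. If a first countable compact space mapped continuously onto $E(Y,\Z)$, the preimage of $K_0$ would contradict Theorem \ref{t:nocover}. Finally, if $Y$ is a factor of a subsystem of $(X^*,\Z)$, then $E(X^*,\Z)$ maps continuously onto $E(Y,\Z)$, so it is not first countable.
\end{proof}

\section{$G_\delta$-points: enveloping semigroups and minimal left ideals}\label{s:generic}

\subsection{The pointwise topology on the acting group}
Let $(X,T)$ be a tame metric system. We identify $T$ with its image in $E=E(X,T)$ and give it the subspace topology. Left and right translations of $T$ are then homeomorphisms. For a general system this topology need not be a group topology.

\begin{prop}\label{p:group}
With the topology of pointwise convergence, $T$ is a second countable topological group.
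\end{prop}

\begin{proof}
To see that $T$ is a topological group, it suffices to show that $(a,b)\mapsto a^{-1}b$ is continuous at $(\Id,\Id)$. Suppose it is not. By compactness of $X$, there are nets $a_i,b_i\to\Id$ and points $x\ne z$ with $a_i^{-1}b_ix\to z$. Choose open sets $U\ni x$ and $V\ni z$ with disjoint closures. Let
$$N=\{t\in T:tx\in U,\ tz\in V\},$$
an open neighborhood of $\Id$.

\smallskip
\noindent\textbf{Claim.} \emph{For any nonempty open sets $O_1,\dots,O_m\subset N$ there is $g\in T$ such that each $g^{-1}O_jx$ meets both $U$ and $V$.}
\smallskip

Pick $c_j\in O_j$ and consider the open sets
$$W=\{g:gc_j\in O_j\text{ for all }j\},\qquad
W_j=\bigcup\{O_jw^{-1}:w\in T,\ wx\in V\}.$$
Note that $\Id\in W$. If $g\in W$, then $g^{-1}O_jx$ contains $c_jx\in U$. If $g\in W_j$, then $g^{-1}O_jx$ meets $V$. So it is enough to show that each $W\cap W_j$ is dense in $W$.

Given $g\in W$, put $g_i=gc_ja_ic_j^{-1}$ and $w_i=c_ja_i^{-1}b_i$. Then
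$$g_i\to g,\qquad g_iw_i=gc_jb_i\to gc_j\in O_j,\qquad w_ix\to c_jz\in V .$$
Hence $g_i\in W\cap W_j$ eventually, and the claim follows.

\smallskip
We now build an independent sequence in the sense of \cite{R}. Put $O_\emptyset=N$. Given nonempty open sets $O_s\subset N$ for the words $s$ of length $n-1$, take $g_n$ from the claim. Then the open sets
$$O_{s0}=\{t\in O_s:g_n^{-1}tx\in U\},\qquad O_{s1}=\{t\in O_s:g_n^{-1}tx\in V\}$$
are nonempty. For $\sigma\in2^{\N}$ choose $x_\sigma\in\bigcap_n\overline{O_{\sigma|n}x}$. The point $g_n^{-1}x_\sigma$ lies in $\overline U$ or in $\overline V$ according as the $n$-th digit of $\sigma$ is $0$ or $1$. So no subsequence of $(g_n^{-1})$ converges pointwise, contrary to (F2). Thus $T$ is a topological group.

By (F3), $\Id$ is the limit of a sequence of $G_\delta$-points of $E$. Intersect the members of their countable open local bases with $T$. This gives a countable family of nonempty open sets $O\subset T$ such that every neighborhood of $\Id$ contains one of them. As usual in a topological group, the sets $OO^{-1}$ then form a base at $\Id$. Finally, $T$ is separable in the uniform topology, hence also in the pointwise topology. A separable first countable topological group is second countable.
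\end{proof}

\subsection{Generic points of the enveloping semigroup}
The next argument adapts the category argument used to study generic orbits of Polish group actions; compare \cite{KR}.

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $\mathcal B$ be a countable base of nonempty open subsets of $T$, and let $(N_k)$ be a base at $\Id$ in $T$. All closures below are taken in $E$. For $O\in\mathcal B$ let $\widetilde O$ be the interior of $\overline O$ in $E$. Since $T$ is dense, $O\subset\widetilde O$.

For each $k$, and for each pair $O'\subset O$ in $\mathcal B$, define open subsets of $E$ by
\begin{align*}
A_k&=\bigcup\{\widetilde O:O\in\mathcal B,\ OO^{-1}\subset N_k\},\\
H(O,O')&=(E\setminus\overline O)\cup\bigcup_{c\in OO^{-1}}c^{-1}\widetilde{O'} .
\end{align*}
By Proposition \ref{p:group}, $A_k$ contains $T$. The set $H(O,O')$ contains $O$: for $t\in O$, pick $t'\in O'$ and take $c=t't^{-1}$. So all these sets are dense, and their intersection $P$ is a dense $G_\delta$ subset of $E$.

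We claim that the countable family $\{\widetilde O:O\in\mathcal B\}$ contains a local base in $E$ at every $p\in P$. Let $B$ be a closed neighborhood of $p$. Since $t\mapsto tp$ is continuous, $N_kp\subset B$ for some $k$. Since $p\in A_k$, there is $O\in\mathcal B$ with $p\in\widetilde O$ and $OO^{-1}\subset N_k$.

Let $O'\subset O$ belong to $\mathcal B$. As $p\in H(O,O')\cap\overline O$, there is $c\in N_k$ with $cp\in\widetilde{O'}$. Thus $B$ meets $\overline{O'}$ for every such $O'$. Because $B$ is closed and $E$ is regular, this forces $O\subset B$. Hence $p\in\widetilde O\subset B$, as claimed.

So every point of $P$ is a $G_\delta$-point of $E$, and $P$ is second countable. A second countable $G_\delta$ subspace of a compact space is Polish.
\end{proof}

\begin{remark}
Theorem \ref{C}(1) restricts the spaces which can be \emph{homeomorphic} to an enveloping semigroup. For instance, the split interval is admissible, but all its metrizable subspaces are countable, so none of them is comeager. By (F2) and Theorem \ref{C}(1), it is not homeomorphic to $E(X,T)$ for any metric system.
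\end{remark}

\subsection{Minimal left ideals}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Apply the construction of Section \ref{s:real} with $T=\Z$ and with a compactum $K$ which is not first countable, for example $K_0$. Let $M$ be a minimal left ideal of $E(X,T)$. It is a Rosenthal compactum with a countable dense orbit, and $\pi_*(M)=G$. By a \emph{fiber} we mean a set $M_g=M\cap\pi_*^{-1}(g)$ with $g\in G$.

\smallskip
\emph{Every fiber contains a point which is not a $G_\delta$-point of $M$.} Indeed, choose $q\in M_g$. The map $f\mapsto p_fq$ is continuous from $K$ to $M_g$. It is injective, since $\pi(qX)=G$ and the $e$-coordinate of $p_fqx$ is $f(c)$ whenever $\pi(qx)=c\in C$. So $M_g$ contains a copy of $K$. A point without a countable local base in this copy has none in $M$.

\smallskip
\emph{Every nonempty open subset of $M$ contains a fiber.} We may assume that the open set is
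$$B=\{p\in M:px_i\in U_i,\ i=1,\dots,m\},$$
with $x_i\in X$ and $U_i\subset X$ open. Since $G_0$ is comeager, there is $g\in G$ with $g\pi(x_i)\in G_0$ for all $i$. Take $p\in M_g$. By minimality, $tp\in B$ for some $t\in T$. For every $p'\in M_{tg}$, both $p'x_i$ and $tpx_i$ lie over the point $tg\pi(x_i)\in G_0$, so they are equal. Hence $M_{tg}\subset B$.

\smallskip
Now let $A\subset M$ be closed and nowhere dense. If the closed set $\pi_*(A)$ contained a nonempty open set $O$, then $(M\cap\pi_*^{-1}(O))\setminus A$ would be a nonempty open subset of $M$ containing no fiber. So $\pi_*(A)$ is nowhere dense. It follows that $\pi_*$ maps meager subsets of $M$ to meager subsets of $G$. The set of points of $M$ which are not $G_\delta$-points is mapped onto $G$, and therefore it is not meager.
\end{proof}

\section{Open questions}

Theorem \ref{A} describes the compact subspaces of tame enveloping semigroups, and Theorem \ref{C}(1) gives a further necessary condition on the whole space. The homeomorphism version of \cite[Question 1.6]{GM} is not settled here.

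\begin{question}
Which admissible compacta are homeomorphic to the enveloping semigroup of a minimal cascade?
\end{question}

\begin{question}
Is every zero-dimensional admissible compactum binary admissible?
\end{question}

\begin{question}
Can the subshift in Theorem \ref{B} be chosen null, that is, with zero topological sequence entropy along every sequence?
\end{question}

\end{document}
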